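\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vac}{|0\rangle}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\bf \large Anomaly sum rules and spectral flow beyond perturbation theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sum rules for chiral, conformal and superconformal anomaly form factors have been obtained in perturbation theory, or by assuming an unsubtracted dispersion relation. We derive them from causality, positivity and short distance scaling. The main step is a bound: the amplitude connecting an operator of dimension $\Delta$ to two transverse photons of fixed virtualities grows at most like $s^{(\Delta-2)/2+\epsilon}$. It holds for spacelike photons, and for real photons if the current has a mass gap. When the symmetry is broken by relevant couplings, the bound implies that the area of the spectral density equals the ultraviolet anomaly, and that the density flows to $\delta(s)$ with a power law error whose exponent is optimal. For QCD, the same assumptions exclude nonperturbative corrections to the nonsinglet axial sum rule. In $\mathcal N=1$ theories, the three on-shell anomalous correlators share one anomaly form factor at any coupling, with area $-3\,\mathrm{Tr}\,R\,\mathsf q^2$.
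\end{abstract}

\section{Introduction}

An anomaly ties the spectrum of a theory to a number computed at short distance. In the dispersive picture of Dolgov and Zakharov \cite{DZ}, this number is the area of a spectral density, which shrinks to a massless pole when the masses are removed. The same singularity underlies the analytic proofs of anomaly matching \cite{match}.

The picture has been worked out at one loop for the axial anomaly \cite{HT}, for the trace anomaly \cite{GM,ACD}, and for the superconformal anomaly \cite{CCDS,CDS}. In the last case, Costantini, Delle Rose and Serino \cite{CDS} describe the on-shell correlators generated by a massive chiral multiplet. They find a single anomaly form factor, with a mass independent sum rule and a flow to $\delta(s)$, and they find that the extra pole in the traceless sector cancels. The most general explicit results allow arbitrary virtualities and gravitational lines \cite{CLM,CLMT}, and are also one-loop results.

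The arguments that go beyond perturbation theory start from an unsubtracted dispersion relation. Schwimmer and Theisen \cite{ST} obtain in this way sum rules for any conformal theory and for its spontaneously broken phase. In QCD the absence of nonperturbative corrections is stated as an expectation, based on 't Hooft's principle, and is used to constrain meson transition form factors \cite{HT,KOT}.

The absence of subtractions does not follow from the short distance limit of the three-point function. Call $p,q$ the photon momenta and $s=(p+q)^2$, and suppose that the anomaly coefficient is accompanied by a term
\begin{equation}\label{fixed}
\frac{m^4}{(m^2-p^2)(m^2-q^2)}\,.
\end{equation}
This term is compatible with causality and gauge invariance, and it disappears when all the invariants become large. Yet it survives as $s\to\infty$ at fixed $p^2,q^2$, and it changes the sum rule. The latter limit probes separations of order $\sqrt s/m^2$ along the light cone.

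We show that such terms are excluded by the short distance behaviour of the \emph{norms} of certain states. The result is a high energy bound for the two-photon amplitude of any tensor operator. The sum rule and the flow follow from it, at any coupling and with an estimate of the error. We then extend the supersymmetric results of \cite{CDS} to interacting theories, where the area differs from its one-loop value.

Bounding a vertex by positivity is an old idea \cite{LSZ}, and West applied it to $\pi^0\to\gamma\gamma$ \cite{West}. For particles one can use the normalization of the asymptotic states. Our photons are external sources, so this is not available. We replace it by an average over null directions, in the spirit of Buchholz's collision theory for massless particles \cite{Buch}.

\section{The anomalous correlators}

Let $J^\mu$ be a conserved abelian current coupled to a background field $A_\mu$, and let $\cO$ be a tensor operator, both Hermitian. We write $J(a)=\int a_\mu J^\mu$ and $\cO(h)=\int h\,\cO$. In the background, the Heisenberg operator has the expansion
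\begin{equation}
\cO_A(h)=\cO(h)+\cO_1(h;A)+\tfrac12\,\cO_2(h;A,A)+\dots,
\end{equation}
where the retarded products $\cO_n$ include all contact terms. We make three assumptions.

\medskip\noindent
(A) \emph{Causality and positivity.} The theory has a positive Hilbert space, a Poincar\'e invariant vacuum and positive energy. Currents commute at spacelike separation. The operators $J,\cO,\cO_1,\cO_2$ are covariant and gauge invariant, and the expectation values of their products are tempered distributions. The $\cO_n$ depend only on the sources in the causal past of $\mathrm{supp}\,h$. They obey the usual causal factorization \cite{EG}: if $\mathrm{supp}\,a$ does not meet the causal future of the supports of the other arguments, then
\begin{equation}\label{fact}
\cO_1(h;a)=i[\cO(h),J(a)],\qquad \cO_2(h;a,b)=i[\cO_1(h;b),J(a)].
\end{equation}

\noindent
(B) \emph{Short distance scaling.} Let $m$ be the mass scale of the theory, and put $a^\ell(x)=\ell^{-1}a(x/\ell)$ and $h^\ell(x)=\ell^{\Delta-4}h(x/\ell)$. The quantities
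\begin{equation}\label{scal}
\begin{gathered}
\|J(a^\ell)\vac\|,\qquad \|J(a^\ell)J(b^\ell)\vac\|,\\
\|\cO(h^\ell)\vac\|,\qquad \|\cO_1(h^\ell;a^\ell)\vac\|,\qquad |\langle\cO_2(h^\ell;a^\ell,b^\ell)\rangle|
\end{gathered}
\end{equation}
are bounded for $\ell\le 1/m$. The bound is uniform over test functions supported in the unit ball whose derivatives, up to some fixed order $N_0$, are bounded by one.

\medskip\noindent
(C) \emph{Gap.} If a photon is on shell, the spectral density of $\langle JJ\rangle$ vanishes below some $\mu^2>0$. For two spacelike photons no gap is needed.

\medskip
Assumption (B) says that $J$ has ultraviolet dimension three and that $\cO$ has dimension at most $\Delta$. Logarithms are absorbed by a small increase of $\Delta$. It concerns only configurations in which all the points approach each other.

We use the coordinates $x^\pm=x^0\pm x^3$ and $x_\perp$, and the null vectors $n,\bar n$ defined by $n\cdot x=x^-$, $\bar n\cdot x=x^+$. We fix the virtualities $p^2=-P_1^2$, $q^2=-P_2^2$, with $P_i\ge0$, and set
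\begin{equation}\label{kin}
p=\omega n+\kappa_1\bar n,\qquad q=\omega\bar n+\kappa_2 n,\qquad \kappa_i=-\frac{P_i^2}{4\omega},\qquad \im\omega>0 .
\end{equation}
Note that $\im\kappa_i>0$ if $P_i>0$. With $k=p+q$, the amplitude $\Gamma$ is defined by
\begin{equation}\label{amp}
\langle\cO_2(h;a,b)\rangle=\Gamma(e,e')\int d^4x\,h(x)\,e^{-ik\cdot x},\qquad a_\alpha=e_\alpha e^{-ip\cdot x},\quad b_\beta=e'_\beta e^{-iq\cdot x}.
\end{equation}
Its existence is shown in Section 3.1. We regard it as a function of
\begin{equation}\label{somega}
s=k^2=4\omega^2-P_1^2-P_2^2+\frac{P_1^2P_2^2}{4\omega^2},
\end{equation}
choosing for nonreal $s$ the unique solution with $\im\omega>0$ and $4|\omega|^2>P_1P_2$.

Now let $\mathcal D$ be the trace of the energy-momentum tensor or the divergence of a chiral current. We consider anomaly equations of the form \cite{CE}
\begin{equation}\label{anom}
\mathcal D_A=(\mbox{constant})\times(F^2\mbox{ or }F\tilde F)+\cO_A ,
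\end{equation}
where the explicit breaking $\cO$ is \emph{soft}, meaning that it obeys (B) with $\Delta=4-\delta$ and $\delta>0$. This is the situation when a fixed point is deformed by relevant operators. For scalar $\cO$, gauge invariance leaves three structures,
\begin{equation}\label{dec}
\Gamma^{\alpha\beta}=G\,u^{\alpha\beta}+G'\,w^{\alpha\beta}+\tilde G\,\epsilon^{\alpha\beta pq},
\end{equation}
with $u^{\alpha\beta}=p\cdot q\,\eta^{\alpha\beta}-q^\alpha p^\beta$ and $w^{\alpha\beta}=(p^2\eta^{\alpha\rho}-p^\alpha p^\rho)(q^2\delta_\rho^\beta-q_\rho q^\beta)$.

Let $\Phi$ be the coefficient of $u^{\alpha\beta}$ (trace case) or of $\epsilon^{\alpha\beta pq}$ (chiral case) in the amplitude of $\mathcal D$. Call $-f$ the contribution of the first term of (\ref{anom}), so that $\Phi=-f+G$ or $\Phi=-f+\tilde G$. The anomaly form factor and its spectral density are
\begin{equation}\label{rho}
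\chi(s)=\frac{\Phi(s)}{s},\qquad \rho(s)=\frac{\chi(s+i0)-\chi(s-i0)}{2i}.
\end{equation}
The distribution $\rho$ includes any term localized at $s=0$.

\section{The high energy bound}

Set $m=1$. Let $e,e'$ be fixed real vectors, and let $\nu\in\{0,1,2\}$ count those which do not lie in the $x_\perp$ plane. \emph{Under (A)--(C), for every $\epsilon>0$ there are constants $C,N$ such that}
\begin{equation}\label{bound}
|\Gamma(e,e')|\le C\,|\omega|^{\Delta-2+\nu+\epsilon}\left(\frac{|\omega|}{\im\omega}\right)^{N},\qquad |\omega|\ge1 .
\end{equation}
The constants may depend on the virtualities.

For the proof we first obtain a crude polynomial bound. We then cut each source into shells along its null ray, and show that, after a Lorentz average, no shell contributes more than the short distance region. This is done near the real $\omega$ axis, and analyticity extends the result to the half plane.

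Below, $\zeta$ is a smooth even function equal to one on $[-1,1]$ and supported in $[-2,2]$. The function $\zeta_+(t)$ equals $\zeta(t)$ for $t\ge0$ and one for $t<0$.

\subsection{The polynomial bound}

Let $\Omega=1+|\omega|+1/\im\omega$, and let $\sigma$ be the smallest nonzero number among $\im\omega$, $\im\kappa_1$, $\im\kappa_2$. Then $V_*\equiv\Omega+1/\sigma\le C\Omega^3$. Take for $h$ a positive bump of unit integral and radius $c/\Omega$, with $c$ so small that the integral in (\ref{amp}) is close to one. In the causal past of its support,
\begin{equation}\label{cone}
x^\pm<1/\Omega,\qquad x_\perp^2<(1-x^+)(1-x^-),
\end{equation}
and outside this region the sources can be changed at will. Define
\begin{equation}
I(V)=\langle\cO_2(h;\zeta(x^+/V)\,a,\ \zeta(x^-/V)\,b)\rangle .
\end{equation}
Since $a$ decays exponentially as $x^-\to-\infty$, and $b$ as $x^+\to-\infty$, both arguments can be replaced by Schwartz functions. Temperedness gives $|I(V)|\le CV^N$ for $V\ge V_*$. We claim that, for every $d$ and with $N$ independent of $d$,
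\begin{equation}\label{tail}
|I(2V)-I(V)|\le C_d\,V^N\,(V_*/V)^d,\qquad V\ge V_* .
\end{equation}

The difference is a sum of two terms. In one, $a$ is confined to $-4V\le x^+\le -V$; the other is treated by exchanging the photons. If $P_1>0$, the factor $|e^{-i\kappa_1x^+}|\le e^{-\sigma V}$ proves the claim.

If $P_1=0$, multiply $a$ by $\zeta(x^-/V)$ and $b$ by $\zeta(4x^+/V)$, with an error at most $CV^Ne^{-\sigma V/8}$. Call the new sources $a',b'$. By (\ref{cone}) we may take $a'$ to be $e\,e^{-i\omega x^-}\zeta_+(\Omega x^-)$ times a fixed bump function of $x/V$. The future of $h$ and $b'$ lies in $x^+\ge-V/2$, so by (\ref{fact}) the term equals $i\langle[\cO_1(h;b'),J(a')]\rangle$. The gap and the identity $\partial_0^2-\partial_3^2=4\partial_+\partial_-$ give
\begin{equation}
\|J(a')\vac\|\le\mu^{-2d}\,\|J((4\partial_+\partial_-)^da')\vac\|\le C_d\,V^N(\Omega/V)^d,
\end{equation}
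and the same holds for $J(a')^\dagger$. The Cauchy--Schwarz inequality and temperedness now give (\ref{tail}).

Thus $I(V)$ converges, locally uniformly in $\omega$, and its limit defines the left side of (\ref{amp}). The same estimate shows that the limit is unchanged by translating the cutoffs, which gives the stated dependence on $h$. Summing (\ref{tail}) over $V=2^jV_*$, we find that $\Gamma$ is analytic for $\im\omega>0$, with
\begin{equation}\label{crude}
|\Gamma|\le C\,\Omega^{N}.
\end{equation}
For $x^+<0$ one has
\begin{equation}\label{symb}
|\partial_+^d\,e^{-i\kappa_1x^+}|\le C_d\,(|\omega|/\im\omega)^d\,|x^+|^{-d}.
\end{equation}
Hence, when there is a gap, the last argument also works uniformly for small $P_i$. The on-shell amplitude is therefore the limit of the spacelike one, and inherits its Ward identities.

\subsection{The shells}

Fix $0<\eta<1$ and take
\begin{equation}\label{curve}
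\omega=E\,(1+i/r),\qquad r=E^\eta,\qquad E\to\infty .
\end{equation}
We write $x\lesssim y$ if $|x|\le Cr^Ky$, with $C$ independent of $E$ and $K$ independent of both $E$ and $\eta$. A quantity is \emph{negligible} if it decays faster than every power of $E$. On this curve $V_*\le CEr$, so by (\ref{tail}) a cutoff at $V\simeq Er^2$ makes a negligible error.

From now on we measure lengths in units of $1/E$, and rescale the operators as in (B). This multiplies $\Gamma$ by $E^{2-\Delta}$ and sets $\omega=1+i/r$. The quantities (\ref{scal}) are bounded for $\ell\le E$, and by temperedness they are $\lesssim1$ for $\ell\lesssim E$, after enlarging $N_0$ if necessary. We take $\nu=0$ for the moment, and have to show that $\Gamma\lesssim1$.

Let $L_j=2^jC_0r^2$, with $C_0$ a large constant, and let $j$ run from zero until $L_j\simeq E^2r^2$. Define
\begin{equation}
\begin{gathered}
\psi(t)=e^{-it}\,e^{t/r}\zeta_+(t/r)\,\zeta(t/r^2),\\
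\phi_0(t)=\zeta(t/L_0),\qquad \phi_j(t)=\theta(-t)\left[\zeta(t/L_j)-\zeta(2t/L_j)\right]\quad(j\ge1),\\
a_j=e\,\psi(x^-)\,e^{-i\kappa_1x^+}\phi_j(x^+)\,\zeta\!\left(\frac{|x_\perp|}{4r\sqrt{L_j}}\right).
\end{gathered}
\end{equation}
The $b_l$ are defined in the same way, with $e',\kappa_2$ and $x^+\leftrightarrow x^-$. The factor $\zeta(t/r^2)$ only removes a tail suppressed by $e^{-r}$. The factor $\zeta_+$ and the transverse cutoff have no effect, by (\ref{cone}). Up to a negligible error we may therefore replace $a$ by $\sum a_j$ and $b$ by $\sum b_l$.

For $j,l\ge1$ put $X_j=J(a_j)$ and $Y_l=J(b_l)$. For a Lorentz transformation $g$ write $X_j^g=U(g)X_jU(g)^{-1}=J(ga_j)$. We need three properties of these operators, which we state for $X_j$.

\medskip\noindent
(i) \emph{Size.} Boost to the coordinates $y^\pm=L_j^{\mp1/2}x^\pm$, which leaves $e$ unchanged. In these coordinates $a_j$ is supported in a ball of radius $\ell=10r^2\sqrt{L_j}\lesssim E$. By (\ref{symb}), its derivatives of fixed order with respect to $y/\ell$ are $\lesssim1$. It has unit amplitude, whereas the sources in (B) have amplitude $1/\ell$. Hence
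\begin{equation}\label{size}
\|X_j\vac\|^2\lesssim L_j,\qquad \|X_j^\dagger X_j\vac\|\lesssim L_j .
\end{equation}

\noindent
(ii) \emph{Positive frequency.} The vector $X_j^\dagger\vac$ is negligible. Indeed, the $d$-th derivative of $e^{it}\psi(t)$ is $O(r^{-d})$, so the Fourier transform of $\bar a_j$ is negligible, in every Schwartz norm, unless the momentum conjugate to $x^-$ is within $1/2$ of $-1$. This momentum is nonnegative on all states. By temperedness and Cauchy--Schwarz, an expectation value of a product of our operators is then negligible if it has $X_j^g$ on the far left, or its adjoint on the far right.

\medskip\noindent
(iii) \emph{Locality.} Let $g$ be near the identity. On the support of $ga_j$, both $-x^0$ and $|\vec x|$ are comparable to $L_j$, and $|x^2|\le Cr^2L_j$. It follows that $\big||x^0|-|\vec x|\big|\le Cr^2$. Moreover, $-\vec x$ points within an angle $Cr/\sqrt{L_j}$ of the direction of $gn$. For points $x,y$ in two shells of lengths $L,L'$, at relative angle $\vartheta$,
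\begin{align}
(x-y)^2&=(x^0-y^0)^2-(|\vec x|-|\vec y|)^2-2|\vec x||\vec y|(1-\cos\vartheta)\nonumber\\
&\le Cr^2(L+L')-cLL'\vartheta^2 .
\end{align}
Two shells are thus spacelike separated once their null directions differ by an angle larger than $C'r/\sqrt{\min(L,L')}$, where $C'$ does not depend on $C_0$. We choose $C_0$ so large that every $X_j^g$ commutes with every $Y_l^{g'}$ and with its adjoint.

\subsection{The Lorentz average}

The norms (\ref{size}) grow with $L_j$, so a direct use of Cauchy--Schwarz would lose powers of $E$. These are recovered by averaging. Let $dg$ be the Haar measure, restricted to a small fixed neighbourhood of the identity and normalized to one. For any measurable weight with $|c(g)|\le1$, we claim that
\begin{equation}\label{avg}
\Big\|\int dg\,c(g)\,X_j^g\vac\Big\|\lesssim1,\qquad \Big\|\int dg\,c(g)\,X_j^gY_l^g\vac\Big\|\lesssim1 .
\end{equation}

The square of the second norm is at most a constant times
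\begin{equation}
\int d\gamma\ \big|\langle Y_l^\dagger X_j^\dagger X_j^\gamma Y_l^\gamma\rangle\big| ,
\end{equation}
where $\gamma=g'^{-1}g$ also runs over a small neighbourhood of the identity. Suppose that $\gamma$ turns the direction of $n$ by more than $C'r/\sqrt{L_j}$. By (iii), $X_j^\dagger$ can then be moved to the far right, and by (ii) the integrand is negligible. The same applies to $Y_l^\dagger$ if $\gamma$ turns the direction of $\bar n$ by more than $C'r/\sqrt{L_l}$.

The map from $\gamma$ to the two directions in $S^2\times S^2$ is a submersion, because the Lorentz group acts transitively on pairs of distinct null rays. The remaining set of $\gamma$ therefore has measure $\lesssim1/(L_jL_l)$. On it, the integrand is at most
\begin{equation}
\|X_jY_l\vac\|^2=\langle X_j^\dagger X_j\,Y_l^\dagger Y_l\rangle\le\|X_j^\dagger X_j\vac\|\ \|Y_l^\dagger Y_l\vac\|\lesssim L_jL_l .
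\end{equation}
This proves the second estimate in (\ref{avg}). For the first, the integrand $|\langle X_j^\dagger X_j^\gamma\rangle|$ is $\lesssim L_j$, and it is negligible outside a set of measure $\lesssim1/L_j$.

The average does not lose any information on $\Gamma$. If $D$ is the Lorentz representation of $\cO$, covariance gives
\begin{equation}\label{cov}
\int dg\,\langle\cO_2(h;ga,gb)\rangle=\left[\int dg\int d^4x\,h(x)\,e^{-i(gk)\cdot x}D(g)\right]\Gamma .
\end{equation}
The matrix in brackets is close to the identity, uniformly in $E$. We insert the shell decomposition on the left, and find three types of terms.

\medskip\noindent
\emph{Both sources near the vertex} ($j=l=0$). All the supports lie in a ball of radius $10L_0$, and the derivatives of the test functions are bounded. The term is $\lesssim1$ by the last bound in (\ref{scal}).

\medskip\noindent
\emph{Both sources far} ($j,l\ge1$). The support of $a_j$ lies in $x^+\le-L_0$, while the future of $g^{-1}h$ and $b_l$ lies in $x^+\ge-2r^2$. Similarly $b_l$ avoids the future of $g^{-1}h$. Using (\ref{fact}) twice, and then (ii) and (iii),
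\begin{equation}
\langle\cO_2(h;ga_j,gb_l)\rangle=-\langle[[\cO(h),Y_l^g],X_j^g]\rangle=-\langle\cO(h)X_j^gY_l^g\rangle+\mbox{negligible}.
\end{equation}
By (\ref{avg}), the average is $\lesssim\|\cO(h)\vac\|\lesssim1$.

\medskip\noindent
\emph{One source far} ($j\ge1$, $l=0$, or the reverse). In the same way,
\begin{equation}
\langle\cO_2(h;ga_j,gb_0)\rangle=i\langle\cO_1(h;gb_0)\,X_j^g\rangle+\mbox{negligible}.
\end{equation}
To separate the dependence of the first factor on $g$, we expand each component of $gb_0$ in a Fourier integral,
\begin{equation}
gb_0=\int d^4t\ c(g,t)\,\beta_t,\qquad \beta_t(x)=\zeta(|x|/10L_0)\,e^{it\cdot x},
\end{equation}
where $|\cdot|$ is the Euclidean norm. Integration by parts gives $c(g,t)\lesssim(1+|t|)^{-N_0-5}$, uniformly in $g$. By (B), $\|\cO_1(h;\beta_t)^\dagger\vac\|\lesssim(1+|t|)^{N_0}$. We apply the first estimate in (\ref{avg}) at each $t$ and integrate. The result is again $\lesssim1$.

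\medskip
There are $O(\log^2E)$ terms, so $\Gamma\lesssim1$. Transversality was used only in (i). For any other polarization, the boost multiplies the components by at most $\sqrt{L_j}\lesssim E$. Returning to the original units, we have shown that on the curve (\ref{curve})
\begin{equation}\label{oncurve}
|\Gamma|\le C\,E^{\Delta-2+\nu+K\eta}.
\end{equation}

\subsection{The continuation to the half plane}

Choose $\eta$ with $K\eta\le\epsilon$, and put $\alpha=\Delta-2+\nu+\epsilon$. The reflection $\omega\to-\bar\omega$ conjugates the sources, and hence $\Gamma$, so (\ref{oncurve}) also holds on the reflected curve. Consider the region
\[
\im\omega>\max(1,|\mathrm{Re}\,\omega|^{1-\eta}).
\]
The function $(\omega+i)^{-\alpha}\Gamma$ is bounded on its boundary and, by (\ref{crude}), polynomially bounded inside. By the Phragm\'en--Lindel\"of theorem it is bounded inside. Outside the region, for $|\omega|\ge1$, we have $|\omega|\le(|\omega|/\im\omega)^{1/\eta}$. There (\ref{crude}) already implies (\ref{bound}), with a larger $N$. This completes the proof.

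It is convenient to restate the result in terms of $s$. We write $H\prec s^{\beta}$ if for every $\epsilon>0$ there are $C,N$ such that
\begin{equation}\label{prec}
|H(s)|\le C\,(1+|s|)^{\beta+\epsilon}\left(\frac{1+|s|}{|\im s|}\right)^N\qquad\mbox{for all nonreal } s .
\end{equation}
Exponents add under multiplication, and $1/(s-s_0)\prec s^{-1}$ for real $s_0$. By (\ref{somega}), $1+|\omega|^2$ is comparable to $1+|s|$, and $|\im s|\le8|\omega|\,\im\omega$. Hence $\omega^{\pm1}\prec s^{\pm1/2}$, and (\ref{bound}) and (\ref{crude}) give
\begin{equation}\label{sbound}
\Gamma(e,e')\prec s^{(\Delta-2+\nu)/2}.
\end{equation}

\section{The sum rule}

\emph{Assume (A)--(C) and an anomaly equation (\ref{anom}) with soft breaking of dimension $4-\delta$. For every Schwartz function $\varphi$ with $\varphi(0)=1$, and every $0<\delta'<\delta$,}
\begin{equation}\label{sr}
\frac1\pi\int ds\,\rho(s)\,\varphi(s/\Lambda^2)=f+O\big((m/\Lambda)^{\delta'}\big),\qquad\Lambda\to\infty .
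\end{equation}
\emph{If all the mass scales and the $P_i$ are sent to zero in proportion to $m$, then, as tempered distributions,}
\begin{equation}\label{flow}
\frac1\pi\,\rho(s,m^2)=f\,\delta(s)+O(m^{\delta'}).
\end{equation}
\emph{At large spacelike momentum,}
\begin{equation}\label{asym}
Q^2\chi(-Q^2)=f+O\big((m/Q)^{\delta'}\big).
\end{equation}
Since $\rho$ vanishes for sufficiently negative $s$, the Borel weight $e^{-s/\Lambda^2}$ is allowed in (\ref{sr}). If $\rho$ is absolutely integrable at infinity, the limit is the ordinary integral.

To prove these statements, let $e_1,e_2$ be an orthonormal basis of the transverse plane, and put
\[
\lambda=(p\cdot q)^2-p^2q^2=\tfrac14\left[s+(P_1+P_2)^2\right]\left[s+(P_1-P_2)^2\right].
\]
Contracting (\ref{dec}) gives
\begin{equation}
\begin{gathered}
\Gamma(e_1,e_1)=-p\cdot q\,G-p^2q^2G',\qquad \Gamma(\bar n,n)=4\omega^2(G+p\cdot q\,G'),\\
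\Gamma(e_1,e_2)=\pm\sqrt\lambda\;\tilde G .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Gsol}
\lambda\,G=-p\cdot q\;\Gamma(e_1,e_1)-\frac{p^2q^2}{4\omega^2}\,\Gamma(\bar n,n).
\end{equation}
From (\ref{sbound}) with $\Delta=4-\delta$ we obtain $G,\tilde G\prec s^{-\delta/2}$, and therefore
\begin{equation}\label{rem}
\chi(s)+f/s\prec s^{-1-\delta/2}.
\end{equation}
The same formulae, with (\ref{bound}) on the imaginary $\omega$ axis, give (\ref{asym}).

The term $-f/s$ of $\chi$ has spectral density $\pi f\delta(s)$. For the remainder, set $H(z)=\Lambda^2\chi(\Lambda^2z)+f/z$. By (\ref{rem}), for $\Lambda\ge m$,
\begin{equation}
|H(z)|\le C\,(m/\Lambda)^{\delta'}\,(1+|z|)^N\,|\im z|^{-N-1-\delta'/2}.
\end{equation}
A function analytic off the real axis and bounded by $B(1+|z|)^N|\im z|^{-N'}$ has tempered boundary values, whose action on $\varphi$ is at most $B$ times a fixed Schwartz norm of $\varphi$ \cite{Hor}. Applying this to $H$ proves (\ref{sr}). Eq.~(\ref{flow}) is the same estimate read at fixed $\Lambda$, since $\rho(s,m^2)=m^{-2}\rho(s/m^2,1)$ by dimensional analysis.

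The exponent cannot be raised above $\delta$ in general. For a free charged scalar, the breaking of the trace is proportional to $m^2\phi^\dagger\phi$, so $\delta=2$. The familiar scalar loop gives, on shell, $G\propto(m^2/s)(1+2m^2\mathcal C_0)$, with $\mathcal C_0$ the scalar triangle. This falls exactly like $m^2/s$.

\subsection{The axial sum rule in QCD}

Take for $J$ the electromagnetic current, and for $\mathcal D$ the divergence of a neutral nonsinglet axial current. The breaking is a sum of quark masses times pseudoscalar densities. For these densities, and for the axial current itself, (B) with any $\Delta>3$ is the usual short distance behaviour of an asymptotically free theory. Assumption (C) is the two-pion threshold. Under these assumptions the longitudinal form factor $\chi$ obeys (\ref{sr}) with $\delta=1$, for all $p^2,q^2\le0$.

The sum rule used for transition form factors \cite{HT,KOT} has $p^2=0$ and $q^2\le0$, and involves a different amplitude. Write the correlator of the axial current as
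\begin{align}
\Gamma^{\mu\alpha\beta}={}&F_1\epsilon^{\mu\alpha\beta p}+F_2\epsilon^{\mu\alpha\beta q}+(F_3p^\beta+F_4q^\beta)\,\epsilon^{\mu\alpha pq}\nonumber\\
&+(F_5p^\alpha+F_6q^\alpha)\,\epsilon^{\mu\beta pq}.
\end{align}
Gauge invariance gives $F_1=p\cdot q\,F_3+q^2F_4$ and $F_2=p\cdot q\,F_6$. We normalize the divergence so that $\Phi=F_2-F_1$. Then
\begin{equation}\label{ros}
\tfrac12(F_6-F_3)=\frac{\Phi+q^2F_4}{s-q^2},
\end{equation}
and we also need the decay of $F_4$.

For this we apply (\ref{sbound}) to the axial current. Contracting with $p_\mu e_{1\alpha}e_{2\beta}$ and with $e_{1\mu}e_{2\alpha}p_\beta$, where $p=\omega n$, we find respectively
\begin{equation}
(p\cdot q)^2F_6\prec s,\qquad (p\cdot q)^2(F_4+F_6)\prec s^{3/2}.
\end{equation}
Thus $F_4\prec s^{-1/2}$. By (\ref{ros}), $\frac12(F_6-F_3)$ satisfies (\ref{rem}) with $\delta=1$, so its spectral density obeys (\ref{sr}) with the same $f$. This is the sum rule of \cite{HT}. Under (A)--(C) it has no nonperturbative corrections, as anticipated in \cite{KOT}.

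\subsection{The superconformal sum rule}

Consider an $\mathcal N=1$ superconformal theory deformed by a superpotential of dimension $3-\delta$, in a supersymmetric vacuum. Let $J$ be a flavour current with charge $\mathsf q$, coupled to a background vector multiplet with field strength $W_A$. The $R$-current, the supersymmetry current and the energy-momentum tensor form the gauge invariant Ferrara--Zumino multiplet \cite{FZ},
\[
\bar D^{\dot A}\mathcal J_{A\dot A}=D_A\mathcal X .
\]
The chiral superfield $\mathcal X$ is the sum of the anomaly, proportional to $W^2$, and of a term proportional to the deformation. The $F$-component of the latter has dimension $4-\delta$, and supplies the soft terms in (\ref{anom}) for both $T^\mu_\mu$ and $\partial\cdot R$.

We put the external lines on shell and assume (A)--(C), with (A) extended to the superpartners. The gap is shared by the whole current multiplet, so by Section 3.1 the supersymmetric Ward identities hold in the on-shell limit. We solve them by the helicity method used for scattering amplitudes \cite{GP}.

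At $k^2\neq0$ the four supercharges generate the algebra of $4\times4$ matrices. Every representation is therefore the four-dimensional one times a superspin space. By Schur's lemma, a map commuting with the supercharges acts on the superspin spaces only. The part of $\langle\mathcal J\rangle$ bilinear in the background is such a map, and it also commutes with rotations about the collision axis. The multiplet $\mathcal J$ contains a part $\mathcal J^{(3/2)}$ of superspin $3/2$, and two parts of superspin zero, $\mathcal X$ and $\bar{\mathcal X}$. The latter enter through $\partial_{A\dot A}\Box^{-1}(D^2\mathcal X-\bar D^2\bar{\mathcal X})$.

On shell, $W$ and $\bar W$ describe doublets of helicities $\pm(1,\frac12)$. Two equal doublets moving in opposite directions have angular momenta $(0,\frac12,-\frac12,0)$ along the axis. They form one irreducible representation with superspin projection zero, and cannot couple to $\mathcal J^{(3/2)}$. Two opposite doublets have angular momenta $\pm(2,\frac32,\frac32,1)$. Their superspin projection is $\pm\frac32$, so they couple only to $\mathcal J^{(3/2)}$, and the two signs are related by Bose symmetry. Each allowed coupling is unique up to a function of $k^2$. Hence, with constant factors omitted,
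\begin{equation}\label{susy}
\langle\mathcal X\rangle=\Phi_1\,W^2+\Psi\,\bar D^2\bar W^2,\qquad \langle\mathcal J^{(3/2)}_{A\dot A}\rangle=\Phi_2\,W_A\bar W_{\dot A},
\end{equation}
together with the conjugate equation for $\bar{\mathcal X}$.

The correlators studied in \cite{CDS} are $\Gamma_{(R)}=\langle RAA\rangle$, $\Gamma_{(S)}=\langle SA\bar\lambda\rangle$ and $\Gamma_{(T)}=\langle TAA\rangle$, where $\lambda$ now denotes the gaugino. The function $\Psi$ enters none of them. It contributes to $R$ and $T$ only through two gauginos, and to $S$ only through $\lambda$ rather than $\bar\lambda$. In a CP invariant theory the components of (\ref{susy}) are therefore
\begin{equation}\label{comp}
\begin{aligned}
\Gamma_{(R)}^{\mu\alpha\beta}&=c_1\,\chi\,k^\mu\epsilon^{\alpha\beta pq},\\
\Gamma_{(S)}^{\mu\alpha}&=c_2\,\chi\,\sigma^{\mu\nu}k_\nu\,\sigma^\rho k_\rho\,\bar\sigma^{\alpha\beta}p_\beta+c_3\,\Phi_2\,s_{\rm M}^{\mu\alpha},\\
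\Gamma_{(T)}^{\mu\nu\alpha\beta}&=c_4\,\chi\,(k^2\eta^{\mu\nu}-k^\mu k^\nu)\,u^{\alpha\beta}+c_5\,\Phi_2\,t_{\rm M}^{\mu\nu\alpha\beta},
\end{aligned}
\end{equation}
with $\chi=\Phi_1/k^2$. Here $s_{\rm M}$ and $t_{\rm M}$ are the vertices of the free Maxwell multiplet. The constants $c_i$ do not depend on the theory, so they are those of the one-loop calculation. Without CP, the coefficients of $W^2$ in $\mathcal X$ and of $\bar W^2$ in $\bar{\mathcal X}$ can differ, and the bounds on $G$ and $\tilde G$ give the sum rule for each.

The three correlators thus have a single anomaly form factor at any coupling, and it obeys (\ref{sr})--(\ref{asym}). The conserved traceless structure
\[
\left[k^2\eta^{\mu\nu}-k^\mu k^\nu+3(p-q)^\mu(p-q)^\nu\right]u^{\alpha\beta},
\]
which carries the extra pole of nonsupersymmetric theories \cite{GM,ACD}, is absent from (\ref{comp}). The cancellation found at one loop in \cite{CCDS,CDS} is therefore exact along the whole flow. At a fixed point, the corresponding restriction on $\langle TJJ\rangle$ is known from \cite{HM}.

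It remains to give the area. As in \cite{CDS}, we normalize $\Phi_1$ so that a free chiral multiplet of unit charge gives $\Phi_1=-1-2m^2\mathcal C_0$ and $f=1$. The anomaly of $\partial\cdot R$ is proportional to the 't Hooft coefficient $\mathrm{Tr}\,R\,\mathsf q^2$, and the fermion of this multiplet has $R=-1/3$. Hence
\begin{equation}\label{area}
\lim_{\Lambda\to\infty}\frac1\pi\int ds\,\rho(s)\,\varphi(s/\Lambda^2)=-3\,\mathrm{Tr}\,R\,\mathsf q^2,
\end{equation}
where $R$ is the superconformal $R$-charge of the ultraviolet fixed point. The right side is the flavour central charge computed in \cite{AFGJ}.

As an example, take $SU(N_c)$ supersymmetric QCD at its fixed point, with $3N_c/2<N_f<3N_c$ \cite{Sei}. Give the quarks a mass, and assign charges $\pm1$ to quarks and antiquarks. We assume the expected gap of the massive theory. The fermions have $R=-N_c/N_f$, and the mass term has dimension $3-3N_c/N_f$. Thus
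\begin{equation}
f=6N_c^2,\qquad \delta=3N_c/N_f .
\end{equation}
The one-loop area is $2N_cN_f$, which agrees with this value only at the free end of the window.

\section{Conclusions}

We have shown that causality, positivity and short distance scaling control two-photon amplitudes at large $s$ and fixed virtualities. This excludes terms such as (\ref{fixed}), and supplies the high energy behaviour that nonperturbative treatments of anomaly sum rules had taken as an input. For soft breaking, the sum rule, the flow to a massless pole and the dominance of that pole at large momentum hold at any coupling. In supersymmetric theories the three on-shell correlators share one spectral density, whose area is the exact ultraviolet flavour central charge.

The results are consequences of (A)--(C). These are standard properties, but they have not been established by a mathematical construction of any interacting four-dimensional theory. The derivation of the sum rule also needs $\delta>0$. It does not cover marginal breaking, such as the gluonic term in the QCD trace anomaly or in the singlet axial anomaly, where (\ref{bound}) only excludes power growth of $\Phi$. We have not treated dynamical gluons as external lines, timelike virtualities, or real photons coupled to massless charged states.

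\begin{thebibliography}{99}
\bibitem{DZ} A.~D.~Dolgov and V.~I.~Zakharov, Nucl. Phys. B27 (1971) 525.
\bibitem{match} Y.~Frishman, A.~Schwimmer, T.~Banks and S.~Yankielowicz, Nucl. Phys. B177 (1981) 157; S.~Coleman and B.~Grossman, Nucl. Phys. B203 (1982) 205.
\bibitem{HT} J.~Ho\v rej\v s\'\i, Phys. Rev. D32 (1985) 1029; J.~Ho\v rej\v s\'\i\ and O.~Teryaev, Z. Phys. C65 (1995) 691.
\bibitem{GM} M.~Giannotti and E.~Mottola, Phys. Rev. D79 (2009) 045014.
\bibitem{ACD} R.~Armillis, C.~Corian\`o and L.~Delle Rose, Phys. Rev. D81 (2010) 085001; Phys. Rev. D82 (2010) 064023.
\bibitem{CCDS} C.~Corian\`o, A.~Costantini, L.~Delle Rose and M.~Serino, arXiv:1402.6369.
\bibitem{CDS} A.~Costantini, L.~Delle Rose and M.~Serino, \emph{Sum rules and spectral density flow in QCD and in superconformal theories}, proceedings of QCD@Work 2014.
\bibitem{CLM} C.~Corian\`o, S.~Lionetti and D.~Melle, arXiv:2502.03182.
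\bibitem{CLMT} C.~Corian\`o, S.~Lionetti, D.~Melle and L.~Torcellini, arXiv:2504.01904; arXiv:2603.24303.
\bibitem{ST} A.~Schwimmer and S.~Theisen, arXiv:2307.14957.
\bibitem{KOT} O.~Teryaev, Y.~Klopot and A.~Oganesian, arXiv:1012.3016; see also arXiv:1106.3855.
\bibitem{LSZ} H.~Lehmann, K.~Symanzik and W.~Zimmermann, Nuovo Cim. 2 (1955) 425.
\bibitem{West} G.~B.~West, \emph{Theorems and bounds relating to the two photon decay of the pion}, SLAC-PUB-1210 (1973).
\bibitem{Buch} D.~Buchholz, Commun. Math. Phys. 52 (1977) 147.
\bibitem{EG} H.~Epstein and V.~Glaser, Ann. Inst. H. Poincar\'e A19 (1973) 211.
\bibitem{CE} S.~L.~Adler and W.~A.~Bardeen, Phys. Rev. 182 (1969) 1517; R.~J.~Crewther, Phys. Rev. Lett. 28 (1972) 1421; M.~S.~Chanowitz and J.~Ellis, Phys. Rev. D7 (1973) 2490.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Theorem 3.1.11 and its proof.
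\bibitem{FZ} S.~Ferrara and B.~Zumino, Nucl. Phys. B87 (1975) 207.
\bibitem{GP} M.~T.~Grisaru and H.~N.~Pendleton, Nucl. Phys. B124 (1977) 81.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, arXiv:0803.1467.
\bibitem{AFGJ} D.~Anselmi, D.~Z.~Freedman, M.~T.~Grisaru and A.~A.~Johansen, hep-th/9708042; D.~Anselmi, J.~Erlich, D.~Z.~Freedman and A.~A.~Johansen, hep-th/9711035.
\bibitem{Sei} N.~Seiberg, hep-th/9411149.
\end{thebibliography}

\end{document}
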